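# The inverse of the Askey–Wilson operator and its fractional powers on weighted $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Ismail constructed a right inverse of the Askey–Wilson operator on a Chebyshev-weighted $L^2$ space. We show that it is a two-sided inverse, modulo constants, on the largest space on which their integral converges. We characterize the weights for which their inversion formula converges in $L^p$. We then determine the range, on general weighted $L^p$ spaces, of this operator and of the $q$-fractional Askey–Wilson integrals of every order. This solves a problem of Ismail, Zhang and Zhou. The range contains a largest weighted Hardy space of an ellipse. Its codimension is always $0$, $1$, $2$ or $\infty$, and we determine which value occurs for each weight.

## 1. Background and results

### 1.1 The operators

Put $J(\zeta)=(\zeta+\zeta^{-1})/2$ and $F[\zeta]=F(J(\zeta))$. Throughout,
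$$x=\cos\theta,\quad w=e^{i\theta},\qquad y=\cos\phi,\quad z=e^{i\phi}.$$
For $0<|t|<1$, let $E_t=\{J(\zeta):|t|<|\zeta|<1/|t|\}$. This is the interior of an ellipse with foci $\pm1$. Let $\mathcal O(E_t)$ be the space of holomorphic functions on $E_t$, and $\mathcal A$ the space of functions holomorphic near $[-1,1]$.

Let $T_n,U_n$ be the Chebyshev polynomials, and put
$$d\sigma=\tfrac2\pi\sqrt{1-x^2}\,dx,\qquad L^1=L^1(\sigma),\qquad \hat f(n)=\int fU_{n-1}\,d\sigma\quad(n\ge1).$$
Then $|\hat f(n)|\le n\|f\|_1$.

For complex $q=t^2$ with $0<|q|<1$, the Askey–Wilson operator is
$$\mathcal D_qF(x)=\frac{F[w/t]-F[tw]}{i(t^{-1}-t)\sin\theta}.\tag{1}$$
The Brown–Ismail operator is
$$Bf(x)=\sum_{n\ge1}\frac{t^{-1}-t}{t^{-n}-t^n}\hat f(n)T_n(x)
=\frac{1-q}{4\pi t}\int_0^\pi\big[\Theta(\phi+\theta)+\Theta(\phi-\theta)\big]f(\cos\phi)\sin\phi\,d\phi,\tag{2}$$
where $\Theta(u)=(\vartheta_4'/\vartheta_4)(u/2,t)$. The series fixes our sign convention.

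For $0<q<1$, let $h_n$ be the orthonormal continuous $q$-Hermite polynomials. Their orthogonality measure is $d\mu(y)=(q,qz^2,qz^{-2};q)_\infty\,d\sigma(y)$. For complex $t$ with $0<|t|<1$, now independent of $q$, put
$$P_tf(x)=\int K_t(x,y)f(y)\,d\mu(y),\qquad 
K_t(x,y)=\frac{(t^2;q)_\infty}{(twz,\,tw/z,\,tz/w,\,t/(wz);q)_\infty}.$$
The $q$-Mehler formula [Is, Theorem 13.1.6] says that $K_t(x,y)=\sum t^nh_n(x)h_n(y)$. Both $B$ and $P_t$ map $L^1$ into $\mathcal O(E_t)$.

The $q$-fractional integral of order $a>0$, denoted $T_a$ in [IZZ], is
$$\mathcal I^af=\Big(\frac{1-q}{2q^{1/4}}\Big)^a g\,P_{q^{a/2}}(f/g),\qquad 
g(x)=(-q^{1/4}w,-q^{1/4}/w;q^{1/2})_\infty .\tag{3}$$
The function $g$ is entire, and it is positive on $[-1,1]$.

### 1.2 Previously known results

Brown and Ismail [BI, Theorems 2.1 and 2.2] proved two inversion results:

* $\mathcal D_qB=I$ on $L^2(\sigma)$, with $\mathcal D_q$ defined termwise on Chebyshev series.
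* For piecewise continuous $f$ and the definition (1), $\mathcal D_{q'}Bf\to f$ at points of continuity as $q'\downarrow q$.

Ismail and Zhang [IZ], Ismail, Rahman and Zhang [IRZ], and Ismail and Rahman [IR] constructed right inverses on the $L^2$ spaces of the $q$-ultraspherical, $q$-Jacobi and Askey–Wilson weights.

Building on [IR], Ismail, Zhang and Zhou [IZZ] introduced the semigroup $\mathcal I^a$. They proved that $\mathcal I^a f\to f$ in $C[-1,1]$ as $a\downarrow0$, gave a left inverse, and described the range on $L^2(\mu)$. They list as open "the problem of describing the range of the $q$-fractional integral operators defined in this work as operators on general weighted $L_p$ spaces". Ismail and Zhou [IZh] later added parameters to these operators.

Spiridonov and Warnaar [SW] inverted an elliptic generalization of $P_t$, for a restricted range of $t$, on functions holomorphic beyond the closed ellipse.

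### 1.3 New results

The Smirnov class $N^+(E_t)$ consists of those $F\in\mathcal O(E_t)$ for which the functions $\log^+|F[re^{i\theta}/t]|$, $|t|\le r<1$, are uniformly integrable on $[-\pi,\pi]$. Such an $F$ has boundary values $F^*(\theta)=\lim_{r\uparrow1}F[re^{i\theta}/t]$ almost everywhere.

We call $x\in[-1,1]$ a *Lebesgue point* of $f$ if the $\sigma$-average of $|f-f(x)|$ over $\{\cos\phi:|\phi-\theta|<\delta\}$ tends to $0$ with $\delta$.

**Theorem 1 (two-sided inverse on the maximal domain).** Let $q=t^2$ be complex, $0<|q|<1$, and let $f\in L^1$.

(a) $F=Bf$ lies in $N^+(E_t)$. Formula (1), with $F[w/t]=F^*(\theta)$ and $F[tw]=F^*(-\theta)$, gives $\mathcal D_qBf=f$ almost everywhere.

(b) As $r\uparrow1$, $\mathcal D_{q/r^2}Bf\to f$ in $L^1$ and at every Lebesgue point in $[-1,1]$. The convergence is uniform if $f$ is continuous.

(c) If $F\in\mathcal O(E_t)$ and $\mathcal D_{q/r^2}F\to f$ in $L^1$, then $F-Bf$ is constant.

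(d) Every measurable function for which the integral (2) converges absolutely for almost every $x$ belongs to $L^1$.

For $1\le p<\infty$, call $X=L^p(v\,dx)$ *admissible* if $v$ is integrable on $(-1,1)$, $v>0$ a.e., and $X\subset L^1$. The last condition is forced by (d). The inclusion is continuous by the closed graph theorem.

For $\nu=\sigma$ or $\nu=dx$, a weight $V$ belongs to the Muckenhoupt class $A_p(\nu)$ if
$$\sup_{I\subset(-1,1)}\Big(\frac1{\nu(I)}\int_IV\,d\nu\Big)\Big(\frac1{\nu(I)}\int_IV^{-1/(p-1)}\,d\nu\Big)^{p-1}<\infty .$$
The supremum is over intervals. For $p=1$ the second factor means $\operatorname{ess\,sup}_I1/V$.

**Theorem 2 (norm convergence).** For admissible $X=L^p(v\,dx)$, the following are equivalent:

1. $\mathcal D_{q/r^2}Bf\to f$ in $X$ as $r\uparrow 1$, for every $f\in X$.
2. $v/\sqrt{1-x^2}\in A_p(\sigma)$.

If $0<q<1$, they are also equivalent to $\mathcal I^af\to f$ in $X$ as $a\downarrow0$, for every $f\in X$.

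Our main results concern ranges. We treat two cases together.

* **Case B.** Here $q=t^2$ is complex, $S=B$, $M(\zeta)=2/(t^{-1}-t)$, and $\mathcal R(X)=BX+\mathbb C$.
* **Case P.** Here $0<q<1$, $0<|t|<1$, $S=P_t$, $M(\zeta)=\zeta\,(t^2\zeta^{-2};q)_\infty/(q\zeta^{-2};q)_\infty$, and $\mathcal R(X)=P_tX$.

In an expression $Sf+c$, the constant $c$ is understood to be $0$ in Case P.

Fix $\rho$ with $\rho_0:=\max(|q|^{1/2},|t|)<\rho<1$. For $F\in\mathcal O(E_t)$ define
$$G_F(\zeta)=M(\zeta)F[\zeta/t]\quad(\rho_0<|\zeta|<1),\qquad 
\Delta_rF(x)=\frac{G_F(rw)-G_F(r/w)}{w-1/w}\quad(\rho<r<1).$$
In Case B,
$$\Delta_r=\frac{r/t-t/r}{1/t-t}\,\mathcal D_{q/r^2}.\tag{4}$$

**Theorem 3 (the range).** In both cases the following hold.

(a) A function $F\in\mathcal O(E_t)$ lies in $\mathcal R(L^1)$ if and only if $\Delta F:=\lim_{r\uparrow1}\Delta_rF$ exists in $L^1$. In that event $F\in N^+(E_t)$, and the limit also exists almost everywhere.

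(b) For every linear space $X$ with $\mathcal A\subset X\subset L^1$, and in particular for every admissible $X$,
$$\mathcal R(X)=\{F\in\mathcal O(E_t):\ \Delta F\text{ exists in }L^1\text{ and belongs to }X\}.$$

(c) Let $F=Sf+c$ with $f\in L^1$. In Case B, $f=\Delta F$. In Case P, $f=\lim_{r\uparrow1}L_{r/t}F$ in $L^1$ and almost everywhere, where
$$L_sF(x)=\int K_s(x,y)F(y)\,d\mu(y)+\sum_{k=0}^{N-1}\sum_{\pm}c_k(s,w^{\pm1})\,F[sq^kw^{\pm1}],\tag{5}$$
$$c_k(s,w)=\frac{(s^2;q)_k\,(s^{-2}q^{-2k}w^{-2};q)_\infty}{(q^{-k},\,s^2q^kw^2;q)_k\,(q^{-k}w^{-2};q)_\infty},$$
and $N$ is the number of integers $k\ge0$ with $q^k>|t|$.

For a weighted Lebesgue space $X\subset L^1$, formula (3) gives $\mathcal I^aX=g\,\mathcal R(X)$ with $t=q^{a/2}$. So Theorem 3 solves the problem of [IZZ]. For integrable weights, a two-term difference quotient decides membership in the range, whatever the order $a$. Parts (a) and (c) cover non-integrable weights as well.

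The operators of [IZh] have the form $g_1P_t(f/g_2)$. The theorem therefore also gives their ranges whenever $g_2$ has no zero on $[-1,1]$.

We next ask when the range is determined by the size of $F$ alone. For admissible $X=L^p(v\,dx)$ put
$$W(x)=(1-x^2)^{-p/2}v(x),\qquad \omega(\theta)=v(\cos\theta)\,|\sin\theta|^{1-p},$$
and define the weighted Hardy space
$$\mathcal H=\Big\{F\in N^+(E_t):\int_{-\pi}^\pi|F^*|^p\,\omega\,d\theta<\infty\Big\}.$$
Let $Z\subset\{-1,1\}$ be the set of endpoints near which $W$ is not integrable. Put $d=|Z|$ and $Q(x)=\prod_{\eta\in Z}(x-\eta)$. Let $\mathrm{Pol}_d$ be the space of polynomials of degree less than $d$, so that $\mathrm{Pol}_0=\{0\}$.

**Theorem 4 (Hardy space dichotomy).** Let $X$ be admissible. In both cases, $\mathcal H$ is the largest subspace of $\mathcal R(X)$ that is invariant under multiplication by bounded holomorphic functions on $E_t$. Moreover:

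* If $p>1$ and $|Q|^pW\in A_p(dx)$, then $\mathcal R(X)=\mathcal H\oplus\mathrm{Pol}_d$.
* Otherwise $\mathcal H$ has infinite codimension in $\mathcal R(X)$.

In particular, $\mathcal R(X)$ is a weighted Hardy space, for some weight and some exponent, if and only if $p>1$ and $W\in A_p(dx)$.

**Corollary 5.**

(a) Let $p>1$ and $v=(1-x)^\alpha(1+x)^\beta$, with $-1<\alpha,\beta<3p/2-1$. The codimension of $\mathcal H$ in $\mathcal R(X)$ is infinite if $\alpha$ or $\beta$ equals $p/2-1$. Otherwise it is the number of the two exponents $\alpha,\beta$ that are less than $p/2-1$.

(b) Let $v\asymp\sqrt{1-x^2}$. This includes the Brown–Ismail weight, the $q$-Hermite weight, and the Askey–Wilson weights with parameters in $(-1,1)$. The codimension is
$$0\ \text{ for }1<p<3,\qquad \infty\ \text{ for }p=1\text{ and }p=3,\qquad 2\ \text{ for }3<p<\infty .$$

(c) Let $X$ be admissible, $p>1$, $W\in A_p(dx)$ and $t=q^{a/2}$. Put $x_k=-J(q^{(2k+1)/4})$. Then $\mathcal I^aX$ consists exactly of those $F\in N^+(E_t)$ for which
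$$F(x_k)=0\quad(0\le k<a-\tfrac12),\qquad \int_{-\pi}^{\pi}\frac{|F^*(\theta)|^p\,\omega(\theta)}{\cos^{\kappa p}(\theta/2)}\,d\theta<\infty .$$
Here $\kappa=1$ if $a-\frac12$ is an integer, and $\kappa=0$ otherwise.

## 2. Standard tools

We use the following classical facts.

**(F1)** The Smirnov class $N^+$ of the unit disc is an algebra. It contains $1/(1-\zeta^2)$ and the Cauchy transforms of finite measures on the unit circle $\mathbb T$. Its members have radial limits a.e., and a member with integrable boundary values lies in $H^1$. See [Du, Chapters 2 and 3].

**(F2)** For $u\in L^1((-1,1),dx)$ let
$$Hu(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{u(y)}{x-y}\,dy .$$
If $u_n\to u$ in $L^1(dx)$, then $Hu_n\to Hu$ in measure (Kolmogorov). The function $\xi\mapsto\frac1\pi\int u(y)(\xi-y)^{-1}dy$ has nontangential limits $Hu+iu$ from below and $Hu-iu$ from above, a.e. on $(-1,1)$ (Plemelj–Privalov).

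**(F3)** $V\in A_p(\nu)$ if and only if
$$\Big(\frac1{\nu(I)}\int_I|f|\,d\nu\Big)^p\int_IV\,d\nu\le C\int_I|f|^pV\,d\nu\tag{6}$$
for all intervals $I$ and all $f$. By monotone convergence it suffices to test bounded $f$ and compact $I\subset(-1,1)$.

**(F4)** If $p>1$ and $V\in A_p(dx)$, then $L^p(V)\subset L^1(dx)$ and $H$ is bounded on $L^p(V)$. This is the Hunt–Muckenhoupt–Wheeden theorem [HMW], applied after extending $V$ to $\mathbb R$ by repeated reflection.

## 3. Abel means

For $\frac12\le r<1$ let $\Pi_rf=\sum_{n\ge1}r^{n-1}\hat f(n)U_{n-1}$. Abel means of ultraspherical series are classical [MS], and sharp kernel bounds are known for general Jacobi series [NSS]. We give a direct proof of the version we need.

**Lemma 6.** Let $\Lambda_r$ denote either $\Pi_r$ or $P_r$.

(a) For $f\in L^1$, $\Lambda_rf\to f$ in $L^1$ and at every Lebesgue point as $r\uparrow1$. The convergence is uniform for continuous $f$.

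(b) For admissible $X$, we have $\Lambda_rf\to f$ in $X$ for all $f\in X$ if and only if $v/\sqrt{1-x^2}\in A_p(\sigma)$.

*Proof.* By the case $q=0$ of the Mehler formula, the kernel of $\Pi_r$ with respect to $\sigma$ is
$$\pi_r(\theta,\phi)=\frac{1-r^2}{|1-re^{i(\theta-\phi)}|^2\,|1-re^{i(\theta+\phi)}|^2}.$$
The kernel of $P_r$ with respect to $\sigma$ is $\pi_r$ multiplied by
$$\frac{(q,\,qr^2,\,qz^2,\,qz^{-2};q)_\infty}{(qrwz,\,qrw/z,\,qrz/w,\,qr/(wz);q)_\infty}.$$
This factor lies between two positive constants depending only on $q$. In both cases $\Lambda_r1=1$, and $\Lambda_rf\to f$ uniformly when $f$ is a polynomial.

Identify $[-1,1]$ with $[0,\pi]$. Write $I(\theta,\delta)=[0,\pi]\cap(\theta-\delta,\theta+\delta)$, and let $\mathrm{Av}_I$ denote the $\sigma$-average over $I$. Put $\varepsilon=1-r$, $\ell=|\theta-\phi|$ and $\theta_0=\min(\theta,\pi-\theta)$. Then
$$|1-re^{i(\theta-\phi)}|\asymp\varepsilon+\ell,\qquad |1-re^{i(\theta+\phi)}|\asymp\varepsilon+\ell+\theta_0,$$
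and $\sigma(I(\theta,\delta))\asymp\delta(\delta+\theta_0)^2$ for $0<\delta\le4$. Hence $\sigma$ is doubling, and the kernel of $\Lambda_r$ is comparable to
$$\frac{\varepsilon}{\varepsilon+\ell}\cdot\frac1{\sigma(I(\theta,\varepsilon+\ell))}.\tag{7}$$
Splitting dyadically in $\ell$ gives
$$|\Lambda_rf(x)|\le C\sum_{j\ge0}2^{-j}\,\mathrm{Av}_{I(\theta,2^j\varepsilon)}|f| .\tag{8}$$

At a Lebesgue point $x$, apply (8) to $f-f(x)$. The averages are bounded and each tends to $0$, so $\Lambda_rf(x)\to f(x)$. Uniform convergence for continuous $f$ follows from $\|\Lambda_rf\|_\infty\le\|f\|_\infty$ and the density of polynomials.

Suppose that $V=v/\sqrt{1-x^2}\in A_p(\sigma)$. For $0<\delta\le\pi$, partition $[0,\pi]$ into intervals $I_k$ with lengths in $[\delta/2,\delta]$. Their $\delta$-neighbourhoods $I_k'$ in $[0,\pi]$ have bounded overlap. For $\theta\in I_k$ we have $I(\theta,\delta)\subset I_k'\subset I(\theta,2\delta)$. Doubling and (6) give
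$$\big\|\mathrm{Av}_{I(\cdot,\delta)}|f|\big\|_X^p\le C\sum_k\big(\mathrm{Av}_{I'_k}|f|\big)^p\int_{I_k'}V\,d\sigma\le C\|f\|_X^p .$$
For $\delta>\pi$ the averages are the same as for $\delta=\pi$. By (8), the operators $\Lambda_r$ are uniformly bounded on $X$. Polynomials are dense in $X$, so $\Lambda_rf\to f$ in $X$. The case $p=1$, $V=1$ completes (a).

Conversely, suppose that $\Lambda_rf\to f$ in $X$ for every $f\in X$. For $r$ bounded away from $1$ the kernels are uniformly bounded. So the uniform boundedness principle gives $\sup_r\|\Lambda_r\|_{X\to X}<\infty$. Given an interval $I\subset[0,\pi]$, take $\varepsilon=|I|/(2\pi)$. By (7) and doubling, $\Lambda_r(|f|1_I)\ge c\,\mathrm{Av}_I|f|$ on $I$. Taking norms gives (6). ∎

## 4. The singular part of the operators

As in the classical theory of singular integral equations, we split off a Cauchy integral. For $f\in L^1$ put $u=\sqrt{1-x^2}\,f$. For $|\zeta|<1$ define
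$$\mathcal Cf(\zeta)=\sum_{n\ge1}\hat f(n)\zeta^n=\int\frac{\zeta f(y)\,d\sigma(y)}{1-2\zeta y+\zeta^2}=\frac1\pi\int_{-1}^1\frac{u(y)\,dy}{J(\zeta)-y}.$$
The identity
$$\frac{1-\zeta^2}{1-2\zeta y+\zeta^2}=\frac1{1-\zeta z}+\frac1{1-\zeta/z}-1$$
and (F1) show that $\mathcal Cf\in N^+$. By (F2), its radial limits are
$$\mathcal Cf(e^{\pm i\theta})=Hu(x)\pm iu(x)\qquad\text{for a.e. }\theta\in(0,\pi).\tag{9}$$

Let $\Omega=\{\rho<|\zeta|<1/\rho\}$. Both $M$ and $1/M$ are bounded and holomorphic on $\Omega$.

**Lemma 7.**

(a) For $f\in L^1$ we have $G_{Sf}=\mathcal Cf+Rf$, where $Rf$ is bounded and holomorphic on $\Omega$.

(b) If $F$ is holomorphic near $\overline{E_t}$, then $F=S\psi+c$ for some $\psi\in\mathcal A$.

*Proof.* (a) In Case B, substitute $T_n[\zeta/t]=(t^{-n}\zeta^n+t^n\zeta^{-n})/2$ in (2). This gives
$$Rf(\zeta)=\sum_{n\ge1}\frac{q^n}{1-q^n}\hat f(n)(\zeta^n+\zeta^{-n}),\tag{10}$$
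which converges uniformly on $\Omega$.

In Case P, separate the factor $(1-\zeta z)(1-\zeta/z)=2\zeta(J(\zeta)-y)$ from the denominator of the kernel:
$$P_tf[\zeta/t]=\int\frac{b(\zeta,y)f(y)}{2\zeta(J(\zeta)-y)}\,d\sigma(y),\qquad 
b(\zeta,y)=\frac{(q,\,t^2,\,qz^2,\,qz^{-2};q)_\infty}{(q\zeta z,\,q\zeta/z,\,t^2z/\zeta,\,t^2/(z\zeta);q)_\infty}.$$
The denominator of $b$ does not vanish when $|\zeta|$ and $|z|$ lie in $(\rho_0,1/\rho_0)$. Also $b$ is invariant under $z\mapsto1/z$. So $b$ is holomorphic on $\{\rho_0<|\zeta|<1/\rho_0\}\times E_{\rho_0}$. Setting $z=\zeta$ gives
$$b(\zeta,J(\zeta))=\frac{(q\zeta^{-2};q)_\infty}{(t^2\zeta^{-2};q)_\infty}=\frac{\zeta}{M(\zeta)}.$$
Therefore
$$Rf(\zeta)=\frac{M(\zeta)}{2\zeta}\int\frac{b(\zeta,y)-b(\zeta,J(\zeta))}{J(\zeta)-y}\,f(y)\,d\sigma(y).$$
The divided difference is holomorphic on the same product domain. It is therefore bounded on $\overline\Omega\times[-1,1]$, and (a) follows.

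(b) The Chebyshev coefficients of $F$ are $O(\tau^n)$ for some $0<\tau<|t|$. In Case B we use
$$\mathcal D_qT_n=\frac{t^{-n}-t^n}{t^{-1}-t}\,U_{n-1}.$$
It shows that $\psi=\mathcal D_qF$ lies in $\mathcal A$ and that $F-B\psi$ is constant.

In Case P, $F$ is uniformly within $O(\tau^n)$ of a polynomial of degree less than $n$ on $[-1,1]$. Hence $a_n=\int Fh_n\,d\mu=O(\tau^n)$. The explicit formula
$$h_n[\zeta]=(q;q)_n^{-1/2}\sum_{k=0}^n\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}\,\zeta^{n-2k}$$
gives $|h_n[\zeta]|\le C(n+1)|\zeta|^n$ for $|\zeta|\ge1$. So $\psi=\sum a_nt^{-n}h_n$ lies in $\mathcal A$, and $P_t\psi=F$. ∎

For $F\in\mathcal O(E_t)$ write the Laurent expansion of $G_F$ as
$$G_F=G_++G_-,\qquad G_+=\sum_{n\ge1}\gamma_n\zeta^n,\qquad G_-=\sum_{n\le0}\gamma_n\zeta^n .$$
The function $G_-$ is bounded and holomorphic on $\Omega$. Consequently $F\in N^+(E_t)$ if and only if $G_+\in N^+$. In particular, members of $N^+(E_t)$ have boundary values a.e., as stated in §1.3. We also have
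$$\Delta_rF=\sum_{n\ge1}(\gamma_nr^n-\gamma_{-n}r^{-n})\,U_{n-1}.\tag{11}$$

**Lemma 8.** Suppose that $h\in L^1$ satisfies $\hat h(n)=\gamma_n-\gamma_{-n}$ for all $n\ge1$. Then $F=S(h+\psi)+c$ for some $\psi\in\mathcal A$.

*Proof.* By the hypothesis and Lemma 7(a),
$$G_{F-Sh}=\gamma_0+\sum_{n\ge1}\gamma_{-n}(\zeta^n+\zeta^{-n})-Rh .$$
The right side is holomorphic on $\Omega$. The function $M$ has no zeros there, and $\zeta\mapsto J(\zeta/t)$ is univalent there. So $F-Sh$ extends holomorphically across $\partial E_t$. Now apply Lemma 7(b). ∎

## 5. Proofs of Theorems 1–3

### Proof of Theorem 3(a) and (b)

Let $F=Sf+c$ with $f\in L^1$. Lemma 7(a) and $\mathcal Cf\in N^+$ give $F\in N^+(E_t)$. They also give
$$\Delta_rF=r\,\Pi_rf+\frac{Rf(rw)-Rf(r/w)}{w-1/w}.\tag{12}$$
The Laurent coefficients of $Rf$ are $O(\rho^{|n|})$. So the last term of (12) converges uniformly on $[-1,1]$ to an element of $\mathcal A$. By Lemma 6(a), $\Delta_rF$ converges in $L^1$ and a.e., and
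$$\Delta F-f\in\mathcal A .$$
In particular, $f\in X$ implies $\Delta F\in X$.

Conversely, suppose that $\Delta_rF\to h$ in $L^1$, with $h\in X$. By (11), $\hat h(n)=\gamma_n-\gamma_{-n}$. Lemma 8 gives $F\in\mathcal R(X)$. Taking $X=L^1$ gives (a). ∎

### Proof of Theorems 1 and 2

In Case B, (10) and (12) give
$$\Delta_rBf=r\,\Pi_rf+\sum_{n\ge1}\frac{q^n(r^n-r^{-n})}{1-q^n}\hat f(n)U_{n-1}.\tag{13}$$
The sum is $O((1-r)\|f\|_1)$, uniformly on $[-1,1]$.

Theorem 1(b) follows from (4), (13) and Lemma 6(a). Since $Bf\in N^+(E_t)$, for a.e. $\theta$ we may pass to the limit in each of the two terms defining $\Delta_rBf$. This gives (a).

In (c), Theorem 3(a) gives $F=Bf_1+c$ for some $f_1\in L^1$. Part (b) then forces $f_1=f$.

For (d), the kernel of $B$ with respect to $\sigma$ is the continuous function
$$k(x,y)=\sum_{n\ge1}\frac{t^{-1}-t}{t^{-n}-t^n}\,T_n(x)U_{n-1}(y).$$
Fix $y_0\in[-1,1]$. The function $k(\cdot,y_0)$ has $T_1$-coefficient $1$, so it is nonzero on some interval. Choose $x$ in that interval at which the integral converges absolutely. It follows that $f$ is $\sigma$-integrable near $y_0$. By compactness, $f\in L^1$.

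By (4) and (13), statement 1 of Theorem 2 is equivalent to $\Pi_rf\to f$ in $X$ for all $f\in X$. Multiplication by $g$ is an automorphism of $X$. So by (3), the statement about $\mathcal I^a$ is equivalent to $P_rf\to f$ in $X$ for all $f\in X$. Theorem 2 now follows from Lemma 6(b). ∎

### Proof of Theorem 3(c)

Case B follows from (13). In Case P we continue the kernel analytically from $t$ towards $1/t$, an idea taken from [SW].

Let $\Sigma_0$ be the open unit disc, and let $\Sigma_m=\{q^{1-m}<|s|<q^{-m}\}$ for $m\ge1$. Fix a polynomial $F$ and a point $w\in\mathbb T\setminus\{\pm1\}$. For $s\in\Sigma_m$, define $L_sF(x)$ by (5) with $m$ in place of $N$. This is holomorphic in $s\in\Sigma_m$. Indeed, $K_s$ has no singularity on $[-1,1]^2$, and $|s^2q^{k+j}|>1$ for $0\le j<k<m$.

The integral in (5) equals
$$\frac1{4\pi i}\oint_{\mathbb T}\Psi_s(z)\frac{dz}z,\qquad 
\Psi_s(z)=\frac{(q,\,s^2,\,z^2,\,z^{-2};q)_\infty\,F[z]}{(swz,\,sz/w,\,sw/z,\,s/(wz);q)_\infty}.$$
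The possible poles in $\mathbb C\setminus\{0\}$ are the points $sq^kw^{\pm1}$, $k\ge0$, and their reciprocals. When $sq^kw$ is distinct from the other such points, the residue of $\Psi_s(z)/z$ there is
$$\frac{(q,\,s^2,\,s^2q^{2k}w^2,\,s^{-2}q^{-2k}w^{-2};q)_\infty\,F[sq^kw]}{(q^{-k};q)_k\,(q,\,s^2q^kw^2,\,s^2q^k,\,q^{-k}w^{-2};q)_\infty}=c_k(s,w)F[sq^kw].$$
Since $\Psi_s(1/z)=\Psi_s(z)$, the residue at the reciprocal point is the negative of this.

Choose $s_0$ with $|s_0|=q^{-m}$ such that the four points $(s_0q^mw^{\pm1})^{\pm1}$ are distinct. They are the only possible poles on $\mathbb T$. Indent $\mathbb T$ so that the points $s_0q^mw^{\pm1}$ lie inside and their reciprocals lie outside. The integral over the indented contour is holomorphic for $s$ near $s_0$. For such $s$:

* if $|s|<q^{-m}$, it equals the integral over $\mathbb T$;
* if $|s|>q^{-m}$, it equals the integral over $\mathbb T$ plus $\sum_\pm c_m(s,w^{\pm1})F[sq^mw^{\pm1}]$.

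The terms of (5) with $k<m$ are holomorphic near $s_0$. Thus $L_sF(x)$ on $\Sigma_{m+1}$ is the analytic continuation of $L_sF(x)$ on $\Sigma_m$. On $\Sigma_0$ we have $L_sh_n=s^nh_n$. By induction, this holds on every $\Sigma_m$.

By the definition of $N$, we have $r/t\in\Sigma_N$ for $r<1$ close to $1$. Hence
$$L_{r/t}P_tf(x)=P_rf(x)$$
for all polynomials $f$. For fixed $r$ and $x\in(-1,1)$, both sides are continuous functionals of $f\in L^1$, because $L_{r/t}$ only uses values on a compact subset of $E_t$. So the identity holds for all $f\in L^1$. Lemma 6(a) finishes the proof. ∎

## 6. A dichotomy for the finite Hilbert transform

Fix an admissible $X$, and let $Y=L^p(W\,dx)$. The map $f\mapsto u=\sqrt{1-x^2}\,f$ is an isometry of $X$ onto $Y$. Hence $Y$ embeds continuously in $L^1(dx)$.

The weight $W_1=|Q|^pW$ is integrable on $(-1,1)$, since $W_1\le Cv$ near each point of $Z$. It follows that a function in $C^1[-1,1]$ lies in $Y$ if and only if it vanishes on $Z$. So $Y\cap\mathrm{Pol}_d=\{0\}$, and the Banach space
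$$\widetilde Y=Y\oplus\mathrm{Pol}_d$$
contains $C^1[-1,1]$. Convergence in $\widetilde Y$ implies convergence in measure.

**Proposition 9.** Let $Y_0=\{u\in Y:Hu\in\widetilde Y\}$. If $p>1$ and $W_1\in A_p(dx)$, then $Y_0=Y$. Otherwise $Y_0$ has infinite codimension in $Y$.

*Proof.* For $\psi\in L^1(dx)$,
$$H(Q\psi)-Q\,H\psi=\frac1\pi\int_{-1}^1\frac{Q(y)-Q(x)}{x-y}\,\psi(y)\,dy\ \in\ \mathrm{Pol}_d .\tag{14}$$

Suppose that $p>1$ and $W_1\in A_p(dx)$. Given $u\in Y$, put $\psi=u/Q\in L^p(W_1)$. By (F4), $QH\psi\in Y$. By (14), $Hu\in\widetilde Y$. Thus $Y_0=Y$.

Now suppose only that $Y_0$ has finite codimension. We must show that $p>1$ and $W_1\in A_p(dx)$.

*Step 1: $H:Y\to\widetilde Y$ is bounded.* By (F2), $Y_0$ is complete in the norm $\|u\|_Y+\|Hu\|_{\widetilde Y}$. A bounded operator between Banach spaces whose range has finite codimension has closed range. Applying this to the inclusion $Y_0\to Y$ shows that $Y_0$ is closed in $Y$.

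The space $Y_0$ contains $C_c^\infty(-1,1)$, because $H$ maps such functions into $C^1[-1,1]$. These functions are dense in $Y$, since $W$ is locally integrable on $(-1,1)$. Hence $Y_0=Y$, and the open mapping theorem shows that $H:Y\to\widetilde Y$ is bounded.

*Step 2: removing the polynomial part.* Let $\psi$ be bounded, with compact support in $(-1,1)$. By Step 1 and (14), $QH\psi=u_1+\lambda$ with $u_1\in Y$ and $\lambda\in\mathrm{Pol}_d$.

Since $H\psi$ is bounded near $\pm1$ and $W_1$ is integrable, $|\lambda|^pW$ is integrable near $\pm1$. So $\lambda$ vanishes on $Z$, and therefore $\lambda=0$. By (14), $QH\psi$ is the $Y$-component of $H(Q\psi)$. Step 1 now gives
$$\|H\psi\|_{L^p(W_1)}\le C\|\psi\|_{L^p(W_1)}.\tag{15}$$

*Step 3: $p\ne1$.* Suppose that $p=1$. Choose an interior Lebesgue point $y_0$ of $W_1$ with $0<W_1(y_0)<\infty$. Apply (15) to $\psi=(2\delta)^{-1}1_{(y_0-\delta,y_0+\delta)}$ and let $\delta\to0$. Fatou's lemma gives
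$$\int_{-1}^1\frac{W_1(x)}{|x-y_0|}\,dx<\infty .$$
But for every small $\delta$, the set $\delta<|x-y_0|<2\delta$ contributes at least $W_1(y_0)/2$ to this integral. This is a contradiction.

*Step 4: $W_1\in A_p(dx)$.* We use the standard argument from [HMW]. Let $I\subset(-1,1)$ be a compact interval with halves $I_1,I_2$, and let $\psi\ge0$ be bounded. On $I_2$ we have $|H(\psi1_{I_1})|\ge(\pi|I|)^{-1}\int_{I_1}\psi$. By (15),
$$\Big(\frac1{|I|}\int_{I_1}\psi\Big)^p\int_{I_2}W_1\le C\int_{I_1}\psi^pW_1 .$$
The same holds with $I_1$ and $I_2$ exchanged. Taking $\psi=1$ shows that $\int_{I_1}W_1\asymp\int_{I_2}W_1\asymp\int_IW_1$. Adding the two inequalities then gives (6) for $W_1$. ∎

## 7. Proofs of Theorem 4 and Corollary 5

### Proof of Theorem 4

For $F\in N^+(E_t)$ and a.e. $\theta\in(0,\pi)$, use the radial limits of $G_F$ to define
$$F_e(x)=\tfrac12\big(G_F(w)+G_F(1/w)\big),\qquad F_o(x)=\tfrac1{2i}\big(G_F(w)-G_F(1/w)\big).$$
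We have $\omega\,d\theta=W\,|dx|$, and $|M|\asymp1$ on $\mathbb T$. Hence
$$F\in\mathcal H\iff F_e\in Y\text{ and }F_o\in Y.\tag{16}$$
If $F=Sf+c$ with $f\in X$, then Theorem 3, Lemma 7(a) and (9) give
$$F_o=\sqrt{1-x^2}\,\Delta F\in Y,\qquad F_e-Hu\in\mathcal A,\qquad\text{where }u=\sqrt{1-x^2}\,f.\tag{17}$$

*Step 1: $\mathcal H\subset\mathcal R(X)$.* Let $F\in\mathcal H$. Since $Y\subset L^1(dx)$ and $G_-$ is bounded, the boundary values of $(1-\zeta^2)G_+$ are integrable on $\mathbb T$. By (F1), $(1-\zeta^{2n})G_+\in H^1$ for every $n\ge1$.

Put $f_+=(G_+(w)-G_+(1/w))/(w-1/w)$. Then $f_+\in L^1$, and
$$\hat f_+(n)=\frac1{\pi i}\int_{-\pi}^\pi G_+(w)\sin n\theta\,d\theta=\frac1{2\pi}\int_{-\pi}^\pi(1-w^{2n})\,G_+(w)\,w^{-n}\,d\theta=\gamma_n .$$
Therefore the function
$$h=\frac{F_o}{\sqrt{1-x^2}}=f_+-\sum_{n\ge1}\gamma_{-n}U_{n-1}$$
satisfies $\hat h(n)=\gamma_n-\gamma_{-n}$. It lies in $X$ by (16). Lemma 8 gives $F\in\mathcal R(X)$.

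*Step 2: maximality.* The space $\mathcal H$ is clearly invariant under bounded holomorphic multipliers. Let $\chi$ map $E_t$ conformally onto the strip $|\operatorname{Im}\chi|<1$, sending the boundary points $\pm J(1/t)$ to its two ends. Put $\Phi=\exp(i\chi)$.

Then $\Phi$ is bounded. Its boundary modulus equals $e$ on one of the arcs $0<\theta<\pi$, $-\pi<\theta<0$, and $1/e$ on the other. Hence
$$|\Phi^*(\theta)-\Phi^*(-\theta)|\ge e-1/e\qquad(0<\theta<\pi).$$

Suppose that both $F$ and $\Phi F$ lie in $\mathcal R(X)$. By (17),
$$\big(\Phi^*(\theta)-\Phi^*(-\theta)\big)G_F(w)=2i\big((\Phi F)_o-\Phi^*(-\theta)F_o\big)\in Y .$$
So $G_F(w)\in Y$, as a function of $x$. Since $F_o\in Y$, also $F_e\in Y$, and $F\in\mathcal H$ by (16). Thus every invariant subspace of $\mathcal R(X)$ is contained in $\mathcal H$.

*Step 3: the codimension.* Every polynomial $F$ lies in $\mathcal R(X)$, by Lemma 7(b). For such $F$ we have $F_e\in\mathcal A$ and
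$$F_e(\eta)=M(\eta)\,F(\eta J(1/t))\qquad(\eta=\pm1).$$
Here $M(\eta)\ne0$, and the two points $\pm J(1/t)$ are distinct. So $F\mapsto F_e+Y$ maps $\mathrm{Pol}_d$ bijectively onto $\widetilde Y/Y$. Together with (16) and (17), this gives
$$\{F\in\mathcal R(X):F_e\in\widetilde Y\}=\mathcal H\oplus\mathrm{Pol}_d .$$
Since $\mathcal A\subset\widetilde Y$, (17) shows that $Sf+c$ belongs to this subspace exactly when $u\in Y_0$. Hence
$$\mathcal R(X)/(\mathcal H\oplus\mathrm{Pol}_d)\cong Y/Y_0 ,$$
and Proposition 9 gives the dichotomy.

Finally, every weighted Hardy space is invariant under bounded holomorphic multipliers. By Step 2, $\mathcal R(X)$ is such a space exactly when $\mathcal R(X)=\mathcal H$. By the dichotomy, this means that $p>1$, $d=0$ and $W\in A_p(dx)$. The last condition already implies $d=0$. ∎

### Proof of Corollary 5

(a) By Hölder's inequality, $X$ is admissible for the stated exponents. For $p>1$, a Jacobi weight lies in $A_p(dx)$ exactly when both its exponents lie in $(-1,p-1)$.

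At $x=1$ the weight $W$ has exponent $\alpha-p/2<p-1$. So $1\in Z$ exactly when $\alpha\le p/2-1$. If $1\notin Z$, the exponent of $W_1$ at $1$ lies in $(-1,p-1)$. If $1\in Z$, that exponent is $\alpha+p/2$, which lies in $(-1,p-1)$ unless $\alpha=p/2-1$. The same reasoning applies at $x=-1$. Now apply Theorem 4.

(b) The spaces are unchanged if $v$ is replaced by a comparable weight. For $p>1$, take $\alpha=\beta=\frac12$ in (a). For $p=1$, apply Theorem 4 directly.

(c) By (3) and Theorem 4, $\mathcal I^aX=g\mathcal H$. The function
$$g(x)=\prod_{k\ge0}\big(1+2xq^{(2k+1)/4}+q^{(2k+1)/2}\big)$$
has simple zeros at the points $x_k$ and no other zeros. The point $x_k$ lies in $E_t$ if $k<a-\frac12$, on $\partial E_t$ if $k=a-\frac12$, and outside $\overline{E_t}$ otherwise. So $F/g$ is holomorphic on $E_t$ exactly under the stated vanishing conditions.

A boundary zero, if there is one, is $J(-1/t)$, and
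$$J(\zeta/t)-J(-1/t)=\tfrac12(1+\zeta)(1/t+t/\zeta).$$
Hence $|g[\zeta/t]|\asymp|1+\zeta|^\kappa$ near $\mathbb T$. Since $(1+\zeta)^{\pm1}\in N^+$, a holomorphic quotient $F/g$ lies in $N^+(E_t)$ if and only if $F$ does. Finally $|g^*(\theta)|\asymp\cos^\kappa(\theta/2)$, which gives the stated integral condition. ∎
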